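\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Components with many edges via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo proved that every subgraph $H$ of a complete multipartite graph $G$ has a
connected component with at least $|E(H)|^2/|E(G)|$ edges. We obtain this from
a single application of the Euclidean triangle inequality. We also give short
proofs of his two coloring theorems: every $k$-coloring of the edges of $K_n$
has a monochromatic component with at least
$\frac{1}{k^2-k+\frac54}\binom n2$ edges, and for three colors and large $n$
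the best possible bound is $\lceil\frac16\binom n2\rceil$.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Rado noticed that a graph and its complement cannot both be
disconnected. Gy\'arf\'as \cite{Gya77} extended this to $k\geq 2$ colors by
showing that, however the edges of $K_n$ are colored, some monochromatic
component reaches at least $n/(k-1)$ vertices. The survey \cite{Gya11}
describes many results that grew out of this one.

Conlon and Tyomkyn \cite{CT} proposed measuring a component by its edges
instead. Let $M(n,k)$ be the minimum, over all $k$-colorings of $E(K_n)$, of
the largest number of edges in a monochromatic component. They determined
$M(n,2)$ asymptotically, and noted that a construction of Gy\'arf\'as gives
$M(n,k)\leq(\frac{1}{k(k-1)}+o(1))\binom n2$ when $k-1$ is a prime power.
Luo \cite{Luo} then proved a nearly matching lower bound for every $k$ and
settled the case $k=3$.

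\begin{theorem}[Luo]\label{thm:colorlb}
For all $k\geq2$, we have $M(n,k)\geq\frac{1}{k^2-k+\frac54}\binom n2$.
\end{theorem}

\begin{theorem}[Luo]\label{thm:color3}
We have $M(n,3)\geq\lceil\frac16\binom n2\rceil$, with equality for all
sufficiently large $n$.
\end{theorem}

Conlon, Luo and Tyomkyn \cite{CLT} went on to prove
$M(n,4)\geq\frac1{12}\binom n2$, and conjectured that
$M(n,k)\geq\frac1{k(k-1)}\binom n2$ for all $k\geq3$. Analogues for hypergraphs
and for random graphs appear in \cite{LL} and \cite{FL}, respectively.

The main result of \cite{Luo}, from which the two lower bounds are derived
there, is a density statement. We write $e(F)$ for the number of edges of a
graph $F$.

\begin{theorem}[Luo]\label{thm:main}
If $G$ is a complete $r$-partite graph with $r\geq2$, then every subgraph $H$
of $G$ has a connected component $H'$ with
\[
e(H')\geq\frac{e(H)^2}{e(G)}.
\]
\end{theorem}

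The original proof first establishes an algebraic inequality, which is a case
of Acz\'el's reverse Cauchy--Schwarz inequality \cite{Acz}. It converts this
into a lower bound on the number of edges between two vertex sets, and then
applies that bound to a component chosen by averaging against a weighted vertex
count. The deduction of Theorem~\ref{thm:colorlb} requires in addition a
constrained optimization problem, solved by smoothing. Fox and Luo \cite{FL}
follow the same route.

In this note we give simpler proofs of all three theorems. For
Theorem~\ref{thm:main}, we attach to each component a vector whose length is at
most its number of vertices, and add these vectors up. This replaces all three
steps of the original proof. For Theorem~\ref{thm:colorlb}, we keep Luo's plan
but replace the optimization problem by a termwise estimate. The only outside
results we use are the triangle inequality and, for the equality in
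Theorem~\ref{thm:color3}, Hall's marriage theorem.

Section~\ref{sec:mainpf} contains the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:color} those of Theorems~\ref{thm:colorlb}
and~\ref{thm:color3}.

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 3}}
\label{sec:mainpf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_1,\dots,V_r$ be the parts of $G$. By adding isolated vertices, we may
assume that $V(H)=V(G)$. To each subgraph $F$ of $G$, assign the vector
\[
x(F)=\Bigl(\sqrt{2e(F)},\ |V(F)\cap V_1|,\ \dots,\ |V(F)\cap V_r|\Bigr)
\in\mathbb R^{r+1}.
\]
Its squared Euclidean length counts the pairs $(u,u')\in V(F)^2$ that either
are adjacent in $F$ or lie in the same part. Hence $\|x(F)\|\leq|V(F)|$, with
equality for $F=G$. Summing over the components $C$ of $H$, the triangle
inequality gives
\[
\Bigl\|\sum_C x(C)\Bigr\|\leq\sum_C|V(C)|=|V(G)|=\|x(G)\|.
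\]
The vectors $\sum_Cx(C)$ and $x(G)$ agree in their last $r$ coordinates, so
comparing first coordinates yields
\begin{equation}\label{eqn:sqrt}
\sum_C\sqrt{e(C)}\leq\sqrt{e(G)}.
\end{equation}
If $H'$ is a component with the most edges, then
\[
e(H)=\sum_Ce(C)\leq\sqrt{e(H')}\sum_C\sqrt{e(C)}\leq\sqrt{e(H')\,e(G)}.
\qedhere
\]
\end{proof}

We remark that moving a square root into an extra coordinate is the classical
way to prove the reverse triangle inequality for the form
$t^2-a_1^2-\dots-a_r^2$, which is the quadratic case of Bellman's inequality
\cite{Bel}. Inequality \eqref{eqn:sqrt} is an instance of it, and can also be
deduced from \cite[Corollary~6]{Luo}. The simplification lies in aiming for
\eqref{eqn:sqrt} directly, treating all the components at once.

\section{Coloring problems}\label{sec:color}

Fix a $k$-coloring of $E(K_n)$, where $n\geq2$. A vertex that is isolated in a
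color counts as a component of that color, so the components of each color
partition the vertices. Let $M$ be the largest number of edges in a
monochromatic component, and define $q>0$ by $q^2=\binom n2/M$. Our task is to
bound $q$ from above.

Rescale the edge and vertex counts of each monochromatic component $C$ by
setting
\[
w(C)=\frac{e(C)}{M},\qquad v(C)=\frac{q\,|V(C)|}{n}.
\]
Then $w$ sums to $q^2$ over all components, while $v$ sums to $q$ over the
components of any one color. We have $w(C)\leq1$ by the choice of $M$, and
$w(C)\leq v(C)^2$ because $\binom s2/\binom n2\leq(s/n)^2$ for $1\leq s\leq n$.
Multiplying these two bounds gives $w(C)^2\leq v(C)^2$. Thus
\begin{equation}\label{eqn:basic}
w(C)\leq\min\{1,v(C)\}.
\end{equation}

\subsection{\texorpdfstring{Lower bound on $M(n,k)$ for general $k$}{Lower bound on M(n,k) for general k}}

As in \cite{Luo}, we show that many edges run between different components of
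the densest color, and apply Theorem~\ref{thm:main} to those edges.

\begin{proof}[Proof of Theorem~\ref{thm:colorlb}]
Let red be a color with the most edges, and let $R$ range over the red
components, so that $\sum_Rw(R)\geq q^2/k$. Put $d(R)=v(R)-w(R)$. By
\eqref{eqn:basic}, we have $d(R)\geq0$ and $v(R)-1\leq d(R)$. Also,
\[
\sum_Rd(R)\leq q-\frac{q^2}{k}\leq k-q,
\]
where the second inequality is equivalent to $(k-q)^2\geq0$. In particular,
$v(R)\leq1+k-q$ for every $R$. Therefore
\begin{equation}\label{eqn:inside}
\sum_Rv(R)^2\leq\sum_Rv(R)\bigl(1+d(R)\bigr)\leq q+(1+k-q)(k-q)=k+(k-q)^2.
\end{equation}

Let $G$ be the complete multipartite graph whose parts are the sets $V(R)$. It
has no red edges, so some color appears on at least $e(G)/(k-1)$ of its edges.
By Theorem~\ref{thm:main}, $M\geq e(G)/(k-1)^2$; this is trivial if $G$ has
only one part. Hence
\begin{equation}\label{eqn:across}
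q^2-\sum_Rv(R)^2=q^2\,\frac{2e(G)}{n^2}\leq\frac{e(G)}{M}\leq(k-1)^2.
\end{equation}
Adding \eqref{eqn:inside} and \eqref{eqn:across}, the terms in $q^2$ cancel,
leaving $2kq\leq2k^2-k+1$. We conclude that
\[
q^2\leq\Bigl(k-\frac12+\frac1{2k}\Bigr)^2
=k^2-k+\frac54-\frac1{2k}+\frac1{4k^2}<k^2-k+\frac54.\qedhere
\]
\end{proof}

\subsection{Three colors}

Theorem~\ref{thm:color3} is the combination of the next two lemmas. The three
configurations arising in the first proof, and the covering estimate
\eqref{eqn:cover}, appear in \cite[Section~2]{CLT}, where the configurations
are extracted from Luo's argument. Here we reach them by looking at a single
triangle.

\begin{lemma}\label{lem:3lb}
For every $n$, we have $M(n,3)\geq\frac16\binom n2$.
\end{lemma}

\begin{proof}
We must show that $q^2\leq6$ when $k=3$. This is clear if each color has at
most two components, so suppose that red has at least three. Pick vertices in
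three different red components. The triangle they span has no red edge, so two
of its edges share a color, say blue. Thus some blue component $B$ meets three
red components. Call the third color green, and let $U$ be the set of vertices
outside $B$.

We claim that either some component is spanning, or there are three components
that together cover every vertex at least twice. If $U$ is empty, then $B$ is
spanning, so assume otherwise. An edge from $U$ to $B$ is green whenever its
ends lie in different red components. Any two vertices of $U$ therefore have a
common green neighbor in $B$, so $U$ lies in one green component $\Gamma$. If
$U$ meets two red components, then every vertex of $B$ has a green neighbor in
$U$, and $\Gamma$ is spanning. If instead $U$ lies in a single red component
$R$, then $V(B)\setminus V(R)\subseteq V(\Gamma)$, and every vertex belongs to
at least two of $R$, $B$ and $\Gamma$. This proves the claim.

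Now suppose that $j$ components cover every vertex at least $i$ times. Using
\eqref{eqn:basic} to bound $w$ by $1$ on these components and by $v$ on the
others, we obtain
\begin{equation}\label{eqn:cover}
q^2\leq j+(3-i)q.
\end{equation}
By the claim, $q^2\leq1+2q$ or $q^2\leq3+q$. In either case
$q\leq1+\sqrt2<\sqrt6$.
\end{proof}

For the upper bound we start, as Luo does, from Gy\'arf\'as's coloring with
four parts. We use Hall's theorem \cite{Hall} to balance the components, in the
following form, obtained by making $c$ copies of each bin. Suppose that each of
finitely many items has a list of permitted bins, and that for every set $Y$ of
bins, at most $c|Y|$ items have their lists contained in $Y$. Then the items
can be placed in permitted bins with at most $c$ in each.

\begin{lemma}\label{lem:3ub}
For all sufficiently large $n$, we have
$M(n,3)\leq\lceil\frac16\binom n2\rceil$.
\end{lemma}

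\begin{proof}
Let $c=\lceil\frac16\binom n2\rceil$, and split the vertices into parts
$V_1,\dots,V_4$ of size at most $a=\lceil n/4\rceil$. Take six bins, indexed by
the pairs $ij$ from $\{1,2,3,4\}$. Color bins $12,34$ red, bins $13,24$ green,
and bins $14,23$ blue. Permit an edge of $K_n$ to enter bin $ij$ if both its
ends lie in $V_i\cup V_j$. Once the edges have been placed, give each the color
of its bin. Two bins of the same color involve disjoint vertex sets, so the
edges of any monochromatic component lie in one bin. It thus suffices to check
Hall's condition.

For $|Y|=6$, the condition is $\binom n2\leq6c$. For $|Y|\leq5$, let $t$ be the
number of indices $i$ for which all three bins involving $i$ belong to $Y$.
One, two or three such indices account for $3$, $5$ or $6$ bins, respectively,
so $t\leq|Y|/2$. The number of edges whose lists are contained in $Y$ is then
at most
\[
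|Y|\,a^2+t\binom a2\leq\frac54a^2\,|Y|.
\]
Since $\frac54a^2=(\frac5{64}+o(1))n^2$ and $c=(\frac1{12}+o(1))n^2$, this is
at most $c|Y|$ for large $n$.
\end{proof}

\end{document}
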